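# Unitary Channels for Topology Change in ISO(2,1) Chern-Simons Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2+1 dimensional gravity, a transition between closed spaces with components of genus $g\ge2$ is subject to a selection rule on Euler characteristics. The known transition paths that conserve the Euler characteristic start from finely tuned states. For every allowed pair of topologies we construct one interpolating manifold on which every initial state has a transition path and every final state is reached. The paths fill a connected component of the moduli space of flat connections, and they have only the zero modes of a product space-time. The contribution of this component to Witten's amplitude is exactly a unitary operator.

## 1. Introduction

When 2+1 dimensional gravity is written as an ISO(2,1) Chern-Simons theory, the dreibein is a Lagrange multiplier that makes the spin connection flat [1,2]. The amplitude of a 3-manifold is therefore an integral over flat SO(2,1) connections, weighted by a torsion. Amano and Higuchi [3] required the boundary states to describe spacelike surfaces $\Sigma_j$, and derived the selection rule $\sum_j\epsilon_j\chi(\Sigma_j)=0$ with $\epsilon_j=\pm1$. If the signs are used to separate an initial space $S_-$ from a final space $S_+$, this is Sorkin's rule [4],
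$$\chi(S_-)=\chi(S_+).\tag{1.1}$$
They also found a transition path for every solution with genera $g\ge2$.

Those paths, however, join very special states, all of which are covers of one genus two surface. Amano and Higuchi observed that their basic manifold gives a vanishing amplitude for almost every initial state when (1.1) is imposed. Carlip and Cosgrove [5] studied the torsion of that manifold. They found its amplitude infrared divergent, yet infinitely suppressed against a comparable topology-preserving one. A recent review [6] still gives (1.1) and these examples as the state of the problem. It has thus been unclear whether a generic state can change its topology under (1.1) at all.

We show that every state can. Whenever (1.1) holds, there is a single manifold whose moduli space has a component that matches the initial and final states one-to-one. The torsion on this component is identically one, so it contributes a unitary operator, just as free propagation does. For example, any genus three universe can split into two genus two universes in this way. The result concerns one component, or *channel*. We do not evaluate the other components of the same moduli space.

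The proof treats all states together, as one flat bundle whose structure group consists of SO(2,1)-valued functions on Teichmüller space. Using the second homology of such a group to find a 3-manifold is an idea of Ghys, applied to A-polynomials by Guilloux and Marché [7]. That method gives no control over zero modes or torsion. We gain this control by surgery, in the spirit of Cappell and Shaneson [8].

Sect. 2 states the theorem and constructs a first cobordism. Sect. 3 removes its extra zero modes and fixes its torsion. Sect. 4 compares the result with earlier work.

*Convention.* $G={\rm SO}(2,1)$ denotes the connected group, written as real $2\times2$ matrices of positive determinant modulo scalars. Its Lie algebra $V$ carries the form $\langle v,v'\rangle={\rm tr}\,vv'$, and cohomology with coefficients in $V$ is twisted by the adjoint action. A *space* $S$ is a non-empty closed oriented surface whose components have genus at least two. Its *states* are the gauge classes of flat connections whose Euler class on each component is the Euler characteristic. They form the Teichmüller space $\mathcal T(S)$ [9]. Cobordisms are compact, connected and oriented. Commutators are $[a,b]=aba^{-1}b^{-1}$.

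## 2. Amplitudes, families of states, and cobordism

### 2.1. The amplitude

Let $\partial M=S_+\sqcup-S_-$, and assume (1.1). Build $M$ from $S_-\times[0,1]$ with 1-handles and 2-handles. Since $\chi(M)=\frac12\chi(\partial M)$, there are equally many of each, say $k$.

A state $x\in\mathcal T(S_-)$ has no non-trivial automorphisms. The gauge classes of its flat extensions are therefore the solutions $g\in G^k$ of $r_j(g;x)=1$. Here $g_i$ is the transport along the $i$-th 1-handle, and $r_j$ is the holonomy around the $j$-th attaching circle. We use the standard gauge-fixed form of Witten's amplitude (cf. [2,10]), acting on a final wave function $\psi$:
$$(\mathcal I_M\psi)(x)=\int_{G^k}\prod_i dg_i\,\prod_j\delta\big(r_j(g;x)\big)\;\psi\big(x_+(g;x)\big).\tag{2.1}$$
The connection induced on $S_+$ is denoted by $x_+$, and $\psi$ is zero outside $\mathcal T(S_+)$. A product manifold gives the identity operator.

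Linearizing the equations $r_j=1$ gives a matrix $D:V^k\to V^k$. This is the cochain complex for $H^*(M,S_-;V)$. Put
$$\Delta(M)=|\det D|.$$
A solution with $\Delta\neq0$ enters (2.1) with weight $1/\Delta$. This weight is the Reidemeister torsion, which does not depend on the handle decomposition [11].

**Theorem.** *Let $S_\pm$ be spaces satisfying (1.1). Choose a pants decomposition of each, and number its $n=\frac32|\chi|$ curves. Let $\Phi:\mathcal T(S_-)\to\mathcal T(S_+)$ be the map that preserves all Fenchel-Nielsen lengths and twists, with twist origins as in sect. 2.2. Then there are a cobordism $M$ from $S_-$ to $S_+$ and a connected component $\mathcal C$ of its moduli space of flat $G$ connections with the following properties.*

*(a) Restriction maps $\mathcal C$ diffeomorphically onto the graph of $\Phi$.*

*(b) $H^*(M,S_-;V)=H^*(M,S_+;V)=0$ at every point of $\mathcal C$.*

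*(c) $\Delta(M)=1$ at every point of $\mathcal C$.*

*The contribution of $\mathcal C$ to (2.1) is $\psi\mapsto\psi\circ\Phi$, which is unitary for the Weil-Petersson measures.*

Condition (1.1) is also necessary for a diffeomorphism between the two state spaces, because $\dim\mathcal T(S)=3|\chi(S)|$.

### 2.2. The Fenchel-Nielsen family

Let $T$ be the set of $x=(\ell_1,\tau_1,\dots,\ell_n,\tau_n)$ with $\ell_i>0$. In the variables $e^{\ell_i},e^{\tau_i}$ it is an open semialgebraic set. All polynomials and semialgebraic sets below have real algebraic coefficients.

Let $A$ be the ring of Nash functions on $T$, meaning the real-analytic functions with semialgebraic graph in these variables. It contains the inverses of its nowhere vanishing elements and the roots of its positive elements. We use two theorems, which hold over the real algebraic numbers and transfer to $\mathbb R$ ([12], sects. 8.4 and 8.8).

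* *Artin-Mazur.* Given finitely many elements of $A$, there is a Nash diffeomorphism $\sigma$ of $T$ onto an open subset of a non-singular algebraic set, such that the given functions are polynomials in the components of $\sigma$.
* *Efroymson.* If $f$ and $\varepsilon>0$ are continuous semialgebraic functions on $T$, some $f'\in A$ satisfies $|f-f'|<\varepsilon$.

Let $\Gamma$ be the discrete group of maps $T\to G$ generated by
$$w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad u(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad d(s)=\begin{pmatrix}e^s&0\\0&1\end{pmatrix}\qquad(f,\ e^s\in A).$$
A *family* on a manifold is a flat $\Gamma$ bundle. Evaluating it at $x\in T$ gives a flat $G$ connection. We put $h=d(\log2)$ and $\theta=u(1)w$. The element $\theta$ has order three and rotates the ideal triangle $(0,1,\infty)$.

Consider an oriented pair of pants with boundary lengths $l_0,l_1,l_2$. Solve $l_i=s_i+s_{i+1}$ with $s_3=s_0$, and set
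$$p_i=\theta^i\,w\,d(s_i)\,\theta^i,\qquad a_i=\theta^i\,d(s_i/2)^{-1}u(f_i),\qquad f_i=\frac{e^{s_i/2}(1+e^{s_{i+1}})}{1-e^{l_i}}.\tag{2.2}$$
The maps $p_0,p_1,p_2$ glue a second ideal triangle to the three sides of the first, with shears $s_i$. The completion is the hyperbolic pair of pants with the given lengths ([13], sect. 3.4). Its boundary holonomies are
$$\gamma_i=p_{i+1}p_i^{-1}=\theta^i\,u(1)d(s_{i+1})u(1)d(s_i)\,\theta^{-i}=a_i\,d(l_i)\,a_i^{-1},\qquad\gamma_2\gamma_1\gamma_0=1.\tag{2.3}$$
In the frame $a_i$, the boundary geodesic is the imaginary axis. The pants lie to its right, since $f_i<0$.

Suppose two boundaries $\gamma=a\,d(\ell)a^{-1}$ and $\gamma'=a'd(\ell)a'^{-1}$ meet at a curve with coordinates $(\ell,\tau)$. Join them by
$$\phi=a\,d(\tau)\,w\,a'^{-1},\qquad\phi\gamma'\phi^{-1}\gamma=1.\tag{2.4}$$
As $d(\tau)w$ exchanges the two sides of the axis, this is Fenchel-Nielsen gluing. The origin of $\tau$ differs from the customary one by an analytic function of the lengths. (Twists defined from ideal triangles also appear in [14].)

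We obtain the *standard family* on each of $S_\pm$. It identifies $T$ with $\mathcal T(S_\pm)$. By Wolpert's formula [15], the Weil-Petersson measure is $\prod d\ell_i\,d\tau_i$ in both cases, so $\Phi$ preserves it.

### 2.3. A cobordism for all states at once

**Lemma 1.** *The standard families on $S_-$ and $S_+$ extend to a family on some cobordism.*

The proof is a version of Wolpert's formula in $H_2(\Gamma;\mathbb Z)$. Fock and Goncharov [16] describe the corresponding $K_2$ refinement of the Weil-Petersson form. The choice of lifts follows Steinberg [17].

*Proof.* Let $\tilde\Gamma$ be any central extension of $\Gamma$. We evaluate its cohomology class on $S_\pm$. Fix lifts $\tilde h$ and $\tilde w$.

The commutator of lifts of $u(f)$ and $u(f')$ is central and biadditive in $(f,f')$. Conjugation by $\tilde h$ doubles both arguments, so this commutator equals its own fourth power. Its cube is then always 1, and since $A=3A$, it is trivial. It follows that $\tilde u(f)=[\tilde h,\hat u]$, with $\hat u$ any lift of $u(f)$, is a lift of $u(f)$ that is additive in $f$.

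Similarly, put $\tilde d(s)=[\hat d,\tilde w]$, with $\hat d$ any lift of $d(s/2)$. Then
$$\tilde d(s)\tilde u(f)\tilde d(s)^{-1}=\tilde u(e^sf),\qquad\tilde w\tilde d(s)\tilde w^{-1}=\tilde d(s)^{-1},\qquad\tilde d(s+s')=\tilde d(s/2)\tilde d(s')\tilde d(s/2).\tag{2.5}$$
The first identity holds because $\tilde d(s)$ commutes with $\tilde h$ up to a central factor. The second holds because $\tilde w^2$ is central. For the third, lift $d((s+s')/2)$ to $\tilde d(s/2)$ times a lift of $d(s'/2)$, and use the second.

Define $\tilde\theta,\tilde p_i,\tilde a_i,\tilde\phi$ by the earlier formulas with these lifts, and let $\tilde\gamma_i=\tilde a_i\tilde d(l_i)\tilde a_i^{-1}$. From (2.5),
$$\tilde u(f_i)\tilde d(l_i)\tilde u(f_i)^{-1}=\tilde u\big(e^{s_i/2}+e^{s_i/2+s_{i+1}}\big)\tilde d(l_i)=\tilde d(s_i/2)\,\tilde u(1)\tilde d(s_{i+1})\tilde u(1)\,\tilde d(s_i/2).$$
Hence
$$\tilde\gamma_i=\tilde\theta^i\,\tilde u(1)\tilde d(s_{i+1})\tilde u(1)\tilde d(s_i)\,\tilde\theta^{-i}=\tilde w^{-2}\,\tilde p_{i+1}\tilde p_i^{-1}.$$
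Since $\tilde\theta^3$ is central, we find
$$\tilde\gamma_2\tilde\gamma_1\tilde\gamma_0=\tilde\theta^6\tilde w^{-6},\qquad(\tilde\phi\tilde\gamma'\tilde\phi^{-1}\tilde\gamma)^{-1}=[\tilde d(\tau),\tilde d(\ell)].\tag{2.6}$$

The loops $\gamma_i$ and the edges $\phi$ cut the surface into one triangle for each pair of pants and one square for each curve. The lifted boundary words of these coherently oriented cells are those in (2.6). The value of the extension class on the surface is their product,
$$(\tilde\theta^6\tilde w^{-6})^{|\chi|}\prod_{i=1}^n[\tilde d(\tau_i),\tilde d(\ell_i)].\tag{2.7}$$
This does not depend on how the pants are connected, so it is the same for $S_-$ and $S_+$.

By the universal coefficient theorem, the identity map of $H_2(\Gamma;\mathbb Z)$ is induced by some central extension. The two surfaces therefore define the same class in $H_2(\Gamma;\mathbb Z)$. In dimension two, homology equals oriented bordism, so the families bound a 3-manifold with a family. Connected sums make it connected. ∎

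## 3. Rigidity, surgery, and transition paths

### 3.1. Rigid holonomy groups

Let $U$ be a finitely generated multiplicative group of positive functions in $A$, containing 2 and 3. Let $B_U$ be the ring of integer combinations of its elements, which is Noetherian. Let $\Gamma_U$ be generated by $w$, $u(1)$ and the $d(s)$ with $e^s\in U$. This group is finitely generated and contains $u(B_U)$.

Since $f=(1+f+f^2)-(1+f^2)$, any finite subset of $A$ lies in some $B_U$. Likewise, any finite subset of $\Gamma$ lies in some $\Gamma_U$.

Let $B_0$ be the ring generated by the adjoint traces of the holonomies of the standard family on $S_-$. Call $U$ *good* if $B_0\subset B_U$ and the module of differentials $\Omega_{B_U/B_0}$ is zero. This means that any derivation of $B_U$ that kills $B_0$ vanishes.

Below, $\kappa$ denotes a field with a ring homomorphism $B_U\to\kappa$, and $V_\kappa={\rm sl}_2(\kappa)$. Both 2 and 3 are invertible in $\kappa$. Evaluation at $x\in T$ gives the case $\kappa=\mathbb R$.

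**Lemma 2.**

*(i) The integer combinations of elements of ${\rm Ad}\,\Gamma_U$ are all the $3\times3$ matrices over $B_U$.*

*(ii) Every $U$ is contained in a good one.*

*(iii) Let $U$ be good. Suppose the standard family on $S_-$ extends to a connected manifold with holonomy in $\Gamma_U$. Then the pull-back $H^1(\Gamma_U;V_\kappa)\to H^1(S_-;V_\kappa)$ is injective.*

*Proof.* Let $v_+$ and $v_-$ be the upper and lower elementary nilpotent matrices, and let $v_0={\rm diag}(1,-1)$. Then ${\rm Ad}\,h$ multiplies $v_+,v_0,v_-$ by $2,1,\frac12$, and
$${\rm Ad}\,u(f):\quad v_+\mapsto v_+,\qquad v_0\mapsto v_0-2fv_+,\qquad v_-\mapsto v_-+fv_0-f^2v_+.$$

(i) The operator $({\rm Ad}\,u(f)-1)({\rm Ad}\,u(1)-1)$ is $v\mapsto-2f\langle v_+,v\rangle v_+$. Multiply it on both sides by group elements. The orbit of $v_+$ spans ${\rm sl}_2(B_U)$, so sums of these products give every matrix.

(ii) Enlarge $U$ so that $\Gamma_U$ contains the standard holonomies. Apply the Artin-Mazur theorem to a finite set of generators of $B_U$. Let $B\supset B_U$ be generated by the components of $\sigma$ and by the coefficients of the polynomials involved, including generators of the ideal of the algebraic set.

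A derivation $B\to\mathbb R$ at a point $x$ kills algebraic numbers. It is therefore a tangent vector to the non-singular algebraic set, that is, a directional derivative on $T$. If it kills $B_0$, it is zero, since the differentials of length functions span the cotangent spaces of Teichmüller space [18].

Adjoin $1+f^2$ and $1+f+f^2$ to $U$, for each generator $f$ of $B$. The new ring $B_U$ is a localization of $B$, so $\Omega_{B_U/B_0}$ has zero fibre at every $x\in T$. A presentation matrix of this module is thus surjective at every $x$. The sum of the squares of its maximal minors is a positive function that annihilates the module. Adjoining this function makes $U$ good.

(iii) We first show that cocycles come from derivations, an infinitesimal case of a principle familiar from Borel and Tits [19]. Let $c$ be a cocycle. After subtracting a coboundary, we may assume $c(h)=qv_0$.

Write $c(u(f))=\alpha v_++\beta v_0+\beta'v_-$. The components of the relation $hu(f)=u(f)^2h$ give, in turn,
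$$\beta'/2=2\beta',\qquad\beta=2\beta,\qquad4fq=0.$$
So $c(h)=0$ and $c(u(f))=\alpha(f)v_+$, with $\alpha$ additive. Subtracting the coboundary of a multiple of $v_0$, we arrange $\alpha(1)=0$.

Because $d(s)$ commutes with $h$, we have $c(d(s))=q_sv_0$. The relation $d(s)u(f)=u(e^sf)d(s)$ gives
$$\alpha(e^sf)=e^s\alpha(f)+2q_se^sf=e^s\alpha(f)+f\alpha(e^s),$$
where the second equality uses the case $f=1$. Hence $\alpha$ is a derivation of $B_U$.

Next, $hw=wh^{-1}$ gives $c(w)=q'v_0$. The relation $(wu(1))^3=1$ then gives $q'(2v_--v_0-2v_+)=0$, so $c(w)=0$. Thus $c(g)$ is the traceless part of $\alpha(g)g^{-1}$, since the two cocycles agree on generators.

It follows that $\alpha({\rm Ad}\,g)={\rm ad}(c(g))\,{\rm Ad}\,g$. If $c(g)=v-{\rm Ad}(g)v$, this is a matrix commutator and has zero trace. So if $c$ becomes trivial on $S_-$, then $\alpha$ kills $B_0$. Goodness gives $\alpha=0$, and hence $c=0$. ∎

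### 3.2. Two surgery moves

A *drilled cobordism* is a compact connected oriented 3-manifold $E$ whose boundary consists of $S_+$, $-S_-$ and $m\ge0$ tori. It carries a family that is standard on $S_\pm$ and trivial on the tori. The family extends over any Dehn filling. We say that $E$ has *level* $U$ if its holonomy $\rho$ maps $\pi_1E$ onto $\Gamma_U$.

For each torus, fix an oriented basis of curves $\mu_i,\lambda_i$ and a path to the base point. A class $z$ in
$$Z(E)=H^1(E,S_-;V_\kappa)$$
then has *periods* $\mu(z),\lambda(z)\in V_\kappa^m$, its values on these curves. We need three facts.

(F1) Filling a torus replaces $Z(E)$ by the subspace with zero period on the filling curve. This follows from the exact sequence for attaching a solid torus.

(F2) Let $\omega$ denote the cup product pairing on a surface. For $z,z'\in H^1(E;V_\kappa)$, the sum of these pairings over $\partial E$ vanishes:
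$$\omega_{S_+}(z,z')-\omega_{S_-}(z,z')+\langle\mu(z),\lambda(z')\rangle-\langle\lambda(z),\mu(z')\rangle=0.\tag{3.1}$$

(F3) Bore a tunnel from each torus to $S_+$. What remains is built on $S_-$ from $k$ 1-handles and $k-m$ 2-handles, for some $k$. Let $R:V^k\to V^{k-m}$ be its cochain complex. The tunnel meridians are the commutators $[\mu_i,\lambda_i]$, on which all periods vanish, so $Z(E)=\ker R$. A Dehn filling of $E$ is obtained from the bored manifold by attaching $m$ 2-handles along the filling curves. Thus filling along all the $\mu_i$, or along all the $\lambda_i$, gives
$$D_\mu=\begin{pmatrix}R\\ \mu\end{pmatrix},\qquad D_\lambda=\begin{pmatrix}R\\ \lambda\end{pmatrix},\tag{3.2}$$
with entries in $B_U$.

The first move enlarges the holonomy group without changing the cohomology.

**Lemma 3.** *Let $E$ have level $U$, and let $U'\supset U$ be good. There is an $E'$ of level $U'$, with the same tori, such that for every $B_{U'}\to\kappa$ there is an isomorphism $Z(E')\cong Z(E)$ preserving periods.*

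*Proof.* Let $E_1$ be the connected sum of $E$ with $p$ copies of $S^1\times S^2$. Send the new free generators $b_1,\dots,b_p$ of the fundamental group to generators of $\Gamma_{U'}$. For $v\in V_\kappa^p$, let $z_v$ be the cocycle that vanishes on $\pi_1E$ and has $z_v(b_i)=v_i$. These cocycles give an exact sequence
$$0\to V_\kappa^p\to Z(E_1)\to Z(E)\to0.\tag{3.3}$$

For $r\in\ker\rho$ we have $z_v(r)=(\partial r)v$. Here $\partial r$ is the $3\times3p$ matrix of Fox derivatives with respect to the $b_i$, with entries in $B_{U'}$. The map $\partial$ is additive on $\ker\rho$, and it turns conjugation into left multiplication. By Lemma 2(i), its image consists of all matrices whose rows lie in a certain submodule of $B_{U'}^{3p}$.

Suppose this submodule is proper. Then over some residue field it annihilates a vector $v\ne0$. The cocycle $z_v$ descends to $\Gamma_{U'}$ and vanishes on $\Gamma_U$. By Lemma 2(iii), it is the coboundary of a vector, which must be fixed by $\Gamma_U$. Only zero is fixed by both $h$ and $w$, so $v=0$, a contradiction.

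Hence there are $r_1,\dots,r_p\in\ker\rho$ with $z_v(r_j)=v_j$ for all $\kappa$ and $v$. Represent them by disjoint knots in $E_1$, and let $E_2$ be the exterior of these knots.

Apply (3.1) on $E_2$ to $z_v$ and any $z\in Z(E_2)$. The class $z_v$ vanishes on $\partial E_1$ and on the new meridians. Its periods on the new longitudes are the arbitrary vectors $v_j$. So $z$ vanishes on the new meridians, and $Z(E_2)=Z(E_1)$.

Fill $E_2$ along the new longitudes to obtain $E'$. By (F1), $Z(E')$ is the subspace of $Z(E_1)$ on which all $z(r_j)$ vanish. This is a complement to $V_\kappa^p$ in (3.3). ∎

The second move shears the periods. It is the clasp construction used to realize Alexander polynomials [20].

**Lemma 4.** *Let $E$ have level $U$. Let $Q$ be a $3m\times3m$ matrix over $B_U$ that is self-adjoint for $\langle\,,\rangle$. There are an $E'$ of level $U$ and isomorphisms $Z(E)\cong Z(E')$ under which the periods change by*
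$$(\mu,\lambda)\mapsto(\mu,\lambda+Q\mu).\tag{3.4}$$
*Filling $E$ or $E'$ along the $\mu_i$ gives the same cobordism with the same family. The same statements hold with $\mu$ and $\lambda$ exchanged.*

*Proof.* Under composition of such moves, the matrices $Q$ add. Write $e_{ij}$ for the block matrix units. Replacing $\lambda_i$ by $\lambda_i\pm\mu_i$ realizes $Q=\pm e_{ii}$.

Choose $i$ and $j$, possibly equal, and $g\in{\rm Ad}\,\Gamma_U$. Take disjoint annuli that run a short way into $E$ from copies of $\mu_i$ and $\mu_j$. Join their inner edges by a band with holonomy $g$, which is possible because $\rho$ is onto. This gives an oriented three-holed sphere $F$ with $\partial F=c-\mu_i-\mu_j$, where $c$ is an interior knot. The family is trivial on $F$, and
$$z(c)=\mu_i(z)+g\mu_j(z)\qquad\text{for }z\in Z(E).$$

Remove a tubular neighbourhood of $c$, framed by $F$, and let $c^*$ be its meridian. The surface $F$ with a parallel section $v$ is Poincaré dual to a class $\zeta_v$, whose periods are intersection numbers. With suitable orientations, they are $v$ on $c^*$, $v$ on $\lambda_i$, and $g^{-1}v$ on $\lambda_j$. The last two are added if $i=j$. All other periods, including that on $c$, are zero.

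By (F1), every class on the exterior of $c$ is uniquely $z+\zeta_v$ with $z\in Z(E)$. Filling along $c^*\mp c$ imposes $v=\pm z(c)$. This realizes
$$Q=\pm(e_{ii}+e_{jj}+ge_{ij}+g^{-1}e_{ji}).$$
The adjoint of $g$ is $g^{-1}$. By Lemma 2(i), we can therefore realize $N+N^*$ for every matrix $N$ over $B_U$. Take $N=Q/2$.

In the filling along the $\mu_i$, two meridian discs complete $F$ to a disc bounded by $c$. There the operation is $\pm1$ surgery on an unknot, which changes neither the manifold nor the family. For the last assertion, use the basis $(\lambda_i,-\mu_i)$. ∎

### 3.3. Removal of zero modes

Take the cobordism of Lemma 1. Its holonomy lies in $\Gamma_U$ for some good $U$. Connected sums with copies of $S^1\times S^2$ turn it into a cobordism $M_0$ of level $U$.

In this subsection the coefficients are evaluated at $x\in T$, and we write $Z_x$ for $Z$. Since $H^0(S_-;V)=0$, the space $Z_x$ is the subspace of $H^1$ consisting of classes trivial on $S_-$.

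The value of a cocycle on $r\in\ker\rho$ is a linear function, over $B_U$, of its values on generators of $\pi_1M_0$. As $B_U$ is Noetherian, there are $r_1,\dots,r_m\in\ker\rho$ such that, at every $x$, a cocycle that vanishes on them vanishes on all of $\ker\rho$. Represent these elements by a link, with exterior $E$, meridians $\mu_i$ and longitudes $\lambda_i$.

A class in $Z_x(E)$ with zero periods extends to $M_0$ and descends to $\Gamma_U$. It is then zero by Lemma 2(iii). So the periods embed $Z_x(E)$ as a subspace
$$L_x\subset V^m\oplus V^m.$$

This subspace is Lagrangian for the form $\langle\mu,\lambda'\rangle-\langle\lambda,\mu'\rangle$. To see this, differentiate the family with respect to $x$. The resulting classes $z'$ have zero periods, and their restrictions fill $H^1(S_+;V)$, the tangent space of $\mathcal T(S_+)$. By (3.1) and the non-degeneracy of $\omega_{S_+}$, every $z\in Z_x(E)$ is trivial on $S_+$. A second use of (3.1) shows that $L_x$ is isotropic. Finally, (F3) gives $\dim L_x\ge3m$.

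In particular, $R$ has constant rank. Hence $L$ is a *Nash field*, meaning that the orthogonal projector $\Pi(x)$ onto $L_x$ has entries in $A$. For this we use the Euclidean metric of a fixed rational symplectic basis. In that metric, the orthogonal complement of a Lagrangian is Lagrangian.

**Lemma 5.** *A Nash field of Lagrangians is carried to $\{\mu=0\}$ or to $\{\lambda=0\}$ by a finite product of shears of the two kinds in Lemma 4, with entries in $A$.*

The relation between shears and chains of transverse Lagrangians is standard [21]. The issue here is to find one finite chain for the whole non-compact set $T$.

*Proof.* Identify $T$ with $\mathbb R^{2n}$ by a Nash diffeomorphism. For $0\le t\le1$, put
$$\nu(x,t)=t+\sum_{a,b}\int_0^t|\partial_s\Pi_{ab}(sx)|\,ds.$$
This is continuous, and strictly increasing in $t$. By cylindrical decomposition, $[0,1]$ splits into a bounded number of intervals on which each $\Pi_{ab}(sx)$ is monotone, with endpoints semialgebraic in $x$. Since $|\Pi_{ab}|\le1$, the function $\nu$ is semialgebraic and bounded.

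Define continuous semialgebraic functions $t_i(x)$, for $0\le i\le N$, by
$$\nu(x,t_i)=(i/N)\,\nu(x,1).$$
For large $N$, consecutive projectors $\Pi(t_ix)$ differ in operator norm by less than $1/3$, for all $x$. By Efroymson's theorem, replace $t_1,\dots,t_{N-1}$ by Nash functions, with error below
$$\varepsilon(x)=\tfrac13\Big(1+\max_{|s|\le2}\|\partial_s\Pi(sx)\|\Big)^{-1}.$$
The fields $L^{(i)}_x=L_{t_i(x)x}$ are now Nash, and consecutive projectors differ by less than 1. Therefore $L^{(i+1)}$ is transverse to $L^{(i)\perp}$.

The field $L^{(0)}$ is constant. Choose a rational Lagrangian $L'$ transverse to both $L^{(0)}$ and $\{\lambda=0\}$. Then neighbours in the sequence
$$\{\mu=0\},\ \{\lambda=0\},\ L',\ L^{(0)},\ L^{(0)\perp},\ L^{(1)},\ L^{(1)\perp},\ \dots,\ L^{(N)}=L$$
are everywhere transverse.

Suppose that shears have carried two consecutive members to $\{\mu=0\}$ and $\{\lambda=0\}$, in this order. The next member has become $\{\mu=Q\lambda\}$, with $Q$ self-adjoint and Nash. The shear $\mu\mapsto\mu-Q\lambda$ takes it to $\{\mu=0\}$ and fixes $\{\lambda=0\}$. The opposite order is treated symmetrically, and induction along the sequence proves the lemma. ∎

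Choose a good $U'\supset U$ whose ring contains the entries of all these shears. Lemma 3 raises $E$ to level $U'$ without changing $L$. Lemma 4 then carries out the shears one after another. Fill along the $\lambda_i$ if the result is $\{\mu=0\}$, and along the $\mu_i$ otherwise. By (F1), we obtain a cobordism $M_1$ of level $U'$ with
$$Z_x(M_1)=0\qquad\text{for all }x\in T.\tag{3.5}$$

### 3.4. The torsion and the transition paths

By (3.5), $\Delta(M_1)$ is a positive element of $A$. Choose a good $U''$ containing $U'$ and $\Delta(M_1)$. Apply Lemma 3 with $m=0$ to obtain a cobordism $M_2$ of level $U''$.

Over every residue field of $B_{U''}$ we have $Z(M_2)\cong Z(M_1)=0$, because $\Delta(M_1)$ is now invertible. The determinant of the matrix $D$ for $M_2$ therefore lies in no maximal ideal. So $\Delta(M_2)$ is a unit of $B_{U''}$.

Drill out an unknot in a ball of $M_2$, with meridian $\mu$ and with a longitude $\lambda$ that bounds a disc. All periods on $\lambda$ vanish. Let $Q$ fix $v_\pm$ and multiply $v_0$ by $\Delta(M_2)^{-1}$. This matrix is self-adjoint and has entries in $B_{U''}$.

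Lemma 4 gives a drilled cobordism whose $\mu$-filling is still $M_2$, and for which $\lambda=Q\mu$ on $\ker R$. Let $M$ be its $\lambda$-filling. From (3.2),
$$D_\lambda D_\mu^{-1}=\begin{pmatrix}1&0\\ *&Q\end{pmatrix},\qquad\text{so}\qquad\Delta(M)=|\det Q|\,\Delta(M_2)=1.\tag{3.6}$$

Let $\mathcal C$ be the set of connections on $M$ obtained by evaluating its family. Eq. (3.6) proves (c). It also gives $H^*(M,S_-;V)=0$, and Poincaré-Lefschetz duality gives the rest of (b).

It remains to prove that $\mathcal C$ is a component and satisfies (a). The Euler class is locally constant, so the part of the moduli space lying over $\mathcal T(S_-)$ is open and closed. By sect. 2.1, this part is
$$\{(x,g)\in T\times G^k:\ r_j(g;x)=1\text{ for all }j\}.$$
In it, $\mathcal C$ is the graph of an analytic map $T\to G^k$, so it is closed and connected. It is open by the implicit function theorem, since $D$ is invertible. Thus $\mathcal C$ is a connected component.

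The family is standard on both ends, which proves (a). The contribution to (2.1) is then $\psi\circ\Phi$, and $\Phi$ preserves the measure by sect. 2.2. This proves the theorem. ∎

## 4. Discussions

Amano and Higuchi showed that their selection rule is sufficient for *some* pair of states to be connected. By the theorem, it is sufficient for *every* initial state to have a transition, through one manifold. The practical stability they found under (1.1) is therefore a feature of their manifold and does not hold for the theory. They also noted a decay of an arbitrary genus two state, but that decay needs a division into initial and final surfaces that violates (1.1).

The theorem also determines the dreibein holonomies. The flat ISO(2,1) connections over a given spin connection are classified by $H^1(M;V)$. By (b), this space restricts isomorphically to both $H^1(S_\pm;V)$. So the holonomy of each of Mess' classical space-times [22] on $S_-$ has exactly one continuation over $\mathcal C$. We do not assert that the dreibein is non-degenerate in the interior. Mess' theorem excludes this when the topology changes and the boundary is spacelike.

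The same space $H^1(M;V)$ counts the dreibein zero modes of Carlip and Cosgrove [5]. On $\mathcal C$ there are $3|\chi|$ of them, as for a product. In the operator form (2.1), they correspond to the delta function $\delta(x_+-\Phi(x_-))$ in the kernel, and its coefficient here is exactly one. Their comparison of two particular manifolds is unaffected. But topology change is not in general suppressed relative to free propagation.

In topological language, (b) says that $M$ is a twisted homology product in the sense of Agol and Dunfield [23]. Cappell and Miller [24] have studied the extension of unitary representations across rational homology cobordisms. Here the two ends may have different ordinary homology, and the twisted condition holds on all of Teichmüller space at once.

The result has several limits.

* The moduli space of $M$ may have other components. The integrand of (2.1) is non-negative for $\psi\ge0$, so they cannot cancel the contribution of $\mathcal C$. We have not shown that they are absent or finite.
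* As in [3], states are functions on Teichmüller space. We have not divided by the mapping class group, and we have not treated torus components.
* The construction gives no useful bound on the complexity of $M$.

Finally, the weight of the channel can be prescribed. Given any positive $f\in A$, include $f$ in $U''$ and let $Q$ multiply $v_0$ by $(f\Delta(M_2))^{-1}$. The channel then contributes $\psi\mapsto f\cdot(\psi\circ\Phi)$. Every allowed topology change thus has channels of arbitrarily large and arbitrarily small weight, which any definition of the sum over manifolds will have to take into account.
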